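# Brownian motion, local time and path space inequalities under a lower curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Poincaré inequalities on path space follow from a lower bound on the curvature of a complete surface, when the gradient $D_uF$ is measured in $L^q(du)$. For $q=\infty$ there is always a logarithmic Sobolev inequality. For every finite $q$, the Poincaré inequality fails on a single complete plane, at all base points and all time horizons. The negative part of the curvature of this plane decays almost quadratically. In each dimension $m\ge2$ we also find spheres of sectional curvature at least one over which the Ornstein–Uhlenbeck operator has arbitrarily small spectral gap. No drift is used. The test functions are local times on a hypersurface, modified by multiscale correctors which remove their gradient while hardly changing their value.

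## Introduction

Suppose that $X$ is a Brownian motion, with generator $\frac12\Delta$, started at a point $o$ of a complete Riemannian manifold $M$ whose Ricci curvature is bounded below. Fix $T>0$ and write $/\!/_t$ for parallel translation along $X$. For a cylindrical function $F=\bar F(X_{t_1},\dots,X_{t_n})$, with $\bar F\in C_c^\infty(M^n)$ and $t_i\le T$, set
$$D_uF:=\sum_{t_i>u}/\!/_{t_i}^{-1}\nabla_i\bar F,\qquad \operatorname{gap}_q(M,o,T):=\inf_F\frac{\mathbb E\|DF\|_q^2}{\operatorname{Var}F},$$
where $\|\cdot\|_q$ is the norm of $L^q([0,T],du)$. Then $\operatorname{gap}_2$ is the spectral gap of the Ornstein–Uhlenbeck operator on path space. The assertion $\operatorname{gap}_q>0$ becomes weaker as $q$ increases.

Our main results are Theorems 1.1, 5.1 and 5.2. The first two show that **for complete surfaces, a lower curvature bound implies $\operatorname{gap}_q>0$ if and only if $q=\infty$**. The third shows that in each fixed dimension $m\geq2$ there is no positive lower bound for $\operatorname{gap}_2$, even among convex hypersurfaces of sectional curvature at least one.

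Many properties of Brownian motion require only lower curvature bounds. Thompson [12] obtained concentration and exit time estimates for the distance to a submanifold in this way, studied the local time on a hypersurface, and suggested the geometry of path spaces as a further direction. A lower Ricci bound also gives a transportation inequality on path space for the uniform distance [8].

By contrast, the spectral gap of Fang [7] and the logarithmic Sobolev inequalities of [1, 2, 10] were proved under two-sided bounds, as were the refined estimates of [5, 9]. Wang [13] proved weak Poincaré inequalities for certain unbounded curvatures. Chen and Wu [4] obtained a spectral gap when, for example, the Ricci curvature is bounded below and grows at most linearly. Fang and Wu [9] record the question of whether the lower bound alone suffices, and discuss it in the light of Naber's work [11]. Naber characterizes two-sided bounds by inequalities with prescribed constants, at all points and for all short times. That does not decide whether an inequality holds with *some* constant. Eberle's counterexamples [6] concern loop spaces and rest on negative curvature along a closed geodesic. Here the endpoint is free and the obstruction comes from positive curvature.

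The idea is as follows. Close a thin cylinder with a convex cap and consider the local time of $X$ on circles near the cap. Its derivative is large in general, but small along variations which vanish whenever the path visits the cap. We therefore construct a functional which is almost zero, and whose derivative is almost the radial displacement at such a visit. A ring of positive curvature supplies a fixed fraction of this derivative, together with a random error. A much finer ring, which the path meets later, supplies a fixed fraction of what is still missing. After $J$ rings the remainder is exponentially small in $J$. The use of small functions with prescribed gradients is borrowed from homogenization theory, as is the name *corrector*.

Section 1 contains the positive result. Sections 2 and 3 construct the cap and the corrector. Section 4 applies the corrector to local time, and Section 5 assembles the examples.

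## 1 Gradients on Path Space

We first collect the rules of differentiation used later, and then treat $q=\infty$. Our reference for path spaces over noncompact manifolds is [4]. Throughout, $\chi:\mathbb R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

### 1.1 Rules of Differentiation

Fix $2\le q<\infty$, with conjugate exponent $q'$. The gradient is closable on every complete, stochastically complete manifold [4, Theorem 1.1]. Let $\mathbb D$ consist of those $F$ for which $(F,DF)$ is a limit of cylindrical pairs in $L^n(\mathbb P)\times L^n(\mathbb P;L^q)$, for every $n<\infty$. Such functions may be used in the definition of $\operatorname{gap}_q$.

We identify the tangent spaces along $X$ by parallel translation. For $h:[0,T]\to T_oM$ with $h_0=0$, put $\partial_hF:=\int_0^T\langle D_uF,\dot h_u\rangle du$. Thus $\|DF\|_q$ is the supremum of $|\partial_hF|$ over $\|\dot h\|_{q'}\le1$. All bounds on $\partial_h$ below hold almost surely for all $h$ simultaneously.

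Besides the product rule, the chain rule and integration over a parameter, we use two standard facts.

First, if $\phi$ is bounded and $1$-Lipschitz, then the maximum and minimum of $\phi(X)$ over an interval belong to $\mathbb D$. Their derivatives are bounded by the supremum of $|h|$ over that interval. This follows by taking finitely many times and applying Mazur's lemma.

Second, if $\omega$ is a smooth compactly supported one-form, then its Stratonovich integral belongs to $\mathbb D$ and
$$\partial_h\int_s^t\omega(\circ dX)=\omega(h_t)-\omega(h_s)+\int_s^td\omega(h_u,\circ dX_u).\tag{1.1}$$
The last integral is defined for all $h$ at once by integration by parts. To prove (1.1), write $\omega$ as a finite sum of terms $\phi\,d\psi$ and differentiate the trapezoidal sums. After summation by parts their gradients are symmetric Riemann sums for the right-hand side, and these converge with all moments. No curvature bound is involved.

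The same rules define $\partial_h$ for functionals of a segment of path, with $h$ arbitrary at its initial time. Parallel translation and Stratonovich integrals are compatible with time reversal. The resulting formulae therefore remain valid when the segment is cut from a longer path and traversed in either direction.

### 1.2 A Log-Sobolev Inequality

**Theorem 1.1.** *Suppose that $M$ is a complete surface whose Gauss curvature satisfies $K\ge-\kappa$, where $\kappa\ge0$. Then every cylindrical $F$ satisfies*
$$\operatorname{Ent}(F^2)\le 8Te^{\kappa T}\,\mathbb E\|DF\|_\infty^2.$$
*In particular, $\operatorname{gap}_\infty(M,o,T)\ge e^{-\kappa T}/(4T)$.*

*Proof.* Put $Q_{s,u}:=\exp(-\frac12\int_s^uK(X_t)dt)$. The damped gradient is
$$\tilde D_sF=D_sF+\int_s^T(\partial_uQ_{s,u})D_uF\,du .$$
By [4, Theorem 3.1], the functions $F_n:=F\chi(n^{-1}\max_{t\le T}d(o,X_t))$ satisfy
$$\operatorname{Ent}(F_n^2)\le2\,\mathbb E\int_0^T|\tilde D_sF_n|^2ds.$$
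The function $u\mapsto Q_{s,u}$ is positive, starts at $1$, and has positive variation at most $e^{\kappa T/2}-1$. Its total variation is therefore at most $2e^{\kappa T/2}-1$. Hence
$$|\tilde D_sF_n|\le2e^{\kappa T/2}\|DF_n\|_\infty\le2e^{\kappa T/2}\big(\|DF\|_\infty+C/n\big).$$
Let $n\to\infty$. The last assertion follows by linearizing about a constant. ∎

## 2 Thin Caps

In this section we describe a convex surface with curvature on $J$ widely separated scales, and estimate Brownian motion on it. Positive constants $c,C$ never depend on $J$ or on the scale, and $J$ is always taken sufficiently large.

### 2.1 The Model Surface

Fix a smooth, concave, nondecreasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$. We take it linear on $[0,2]$ and equal to $1$ on $[3,\infty)$, with $\varphi''<0$ on $(2,3)$ and with $\sqrt{\varphi'(0)-\varphi'}$ smooth. Put
$$\rho:=e^{-J^2},\qquad\lambda_j:=\rho^{2j-1},\qquad\delta_j:=\rho^{2j},\qquad \mathcal S:=\{\lambda_j,\delta_j:1\le j\le J\},$$
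and
$$f(r):=a\Big(\sum_{j=1}^J2^{-j}\varphi(r/\delta_j)+2^{-J}\varphi(r/\delta_{J+1})\Big).$$
Here $a$ is determined by $f'(0)=1$, so that $e^{-3J^3}\le a\le\rho$.

Let $\Sigma_J$ be the plane with metric $dr^2+f(r)^2d\theta^2$. It is smooth, since $f(r)=r$ near zero. Its curvature $K=-f''/f$ is nonnegative, and $\{r\ge3\delta_1\}$ is a flat cylinder of radius $a$. Write
$$b:=f'/f,\qquad L:=\tfrac12(\partial_r^2+b\,\partial_r),$$
so that $b'=-K-b^2$.

For $1\le j\le J$ and $3\delta_{j+1}\le r\le3\delta_j$ we have
$$f(r)=a2^{-j}\big(1+\varphi(x)+\varepsilon_jx\big),\qquad x=r/\delta_j,\quad0\le\varepsilon_j\le C\rho^2.\tag{2.1}$$
The following bounds are immediate:

- $0\le b\le C/\delta_j$ on $[3\delta_{j+1},3\delta_j]$, and $b\ge c/\delta_j$ on $[\delta_j/2,2\delta_j]$;
- $K\ge c/\delta_j^2$ on $[2.4\delta_j,2.6\delta_j]$;
- $|b^{(i)}|\le Cr^{-1-i}$ and $|K^{(i)}|\le Cr^{-2-i}$ for $r\ge\delta_J$ and $i\le2$.

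### 2.2 Radial Estimates

Until the end of Section 3, $X$ is a Brownian motion on $\Sigma_J$. Write $r_t:=r(X_t)$ and $\tau(y):=\inf\{t:r_t\le y\}$. Then $dr=d\beta+\frac12b\,dt$ and $f\,d\theta=dW$, for independent real Brownian motions $\beta$ and $W$.

**Lemma 2.1.** *If $r_0\ge y\ge\delta_J$ and $v\ge0$, then for every $n\ge1$*
$$\Big\|\int_0^{\tau(y)}v(r_s)ds\Big\|_{L^n}\le C_n\int_y^\infty zv(z)\,dz.\tag{2.2}$$
*If $r_0=2\rho$, then*
$$\mathbb P\{\tau(\delta_J)>t\}\le C\rho/\sqrt t.\tag{2.3}$$

*Proof.* The speed measure is $2f\,dr$ and the scale function is $\mathsf s(z)=\int_{\delta_J}^zdr/f$. From one interval in (2.1) to the next, $1/f$ doubles in order of magnitude while length is multiplied by $\rho^2$. Thus $f(z)\mathsf s(z)\le Cz$.

The mean of the integral in (2.2) is $2\int_y^\infty v(z)f(z)(\mathsf s(r_0\wedge z)-\mathsf s(y))dz$, which gives the case $n=1$. Kac's moment formula gives the other cases.

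For (2.3), assume $\sqrt t>4\rho$. The process leaves $(\delta_J,\sqrt t)$ at the upper end with probability $\mathsf s(2\rho)/\mathsf s(\sqrt t)\le C\rho/\sqrt t$. Its mean exit time is at most $C\rho\sqrt t$. Now apply Markov's inequality. ∎

### 2.3 Holonomy

Assume $r_0\ge3\rho$ and fix a horizon $H\in(0,\infty]$. Derivatives will be taken only when $H\le1$, and we then write
$$|h|:=|h_0|+\|\dot h\|_{L^{q'}[0,H]}.$$
Identify $T_{X_0}\Sigma_J$ with $\mathbb C$ so that $\partial_r=1$. In the parallel frame, the radial vector at time $s$ is
$$e_s=e^{i\alpha_s},\qquad\alpha_s=\int_0^sf'(r_u)\circ d\theta_u=\int_0^sb(r_u)\,dW_u .$$
Thus $\partial_hr_s=\langle h_s,e_s\rangle$. Given the radial path, $\alpha$ is a centred Gaussian process with independent increments and variance $\int_0^sb^2du$.

Let $B$ be the antidevelopment of $X$, and put
$$Y_s:=\int_0^sK(r_u)\circ dB_u,\qquad Y^*:=1+\sum_{\lambda\in\mathcal S}\lambda\sup_{s\le\tau(\lambda)\wedge H}|Y_s| .$$
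The martingale part of $Y$ has quadratic variation $2\int K^2du$, and its drift has variation $\frac12\int|K'|du$. Hence (2.2) and the Burkholder–Davis–Gundy inequality give $\|Y^*\|_{L^n}\le C_nJ$.

The exterior derivative of $f'd\theta$ is $-K$ times the area form. So (1.1) and an integration by parts give
$$|\partial_h\alpha_s|\le C\lambda^{-1}Y^*|h|\qquad\text{for }\lambda\in\mathcal S,\ s\le\tau(\lambda)\wedge H.\tag{2.4}$$

### 2.4 Smooth Killing

Hitting times are not differentiable. As is usual in Malliavin calculus, we replace them by singular additive functionals. Fix $U\ge0$, smooth on $(1,\infty)$, equal to $(x-1)^{-4}$ on $(1,\frac32]$, to $0$ on $[2,\infty)$ and to $\infty$ on $[0,1]$. For $\lambda\in\mathcal S$ define
$$p^\lambda_t:=\exp\Big(-\lambda^{-2}\int_0^tU(r_s/\lambda)ds\Big),\qquad y_t:=1\wedge\min_{s\le t}(r_s/\lambda-1),$$
and
$$\Lambda_\lambda:=C_1\Big(1+\lambda^{-2}\int_0^{\tau(\lambda)\wedge H}\mathbf 1_{\{r_s\le3\lambda\}}ds\Big)^3\sup_{t<\tau(\lambda)\wedge H}p_t^\lambda y_t^{-10}.$$
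Here $C_1$ is a sufficiently large constant.

**Lemma 2.2.** *The process $p^\lambda$ decreases continuously from $1$ at time $\tau(2\lambda)$ to $0$ at time $\tau(\lambda)$. Moreover, for every $n\ge1$,*
$$\|\Lambda_\lambda\|_{L^n}\le C_n,\qquad\|\Pi\|_{L^n}\le C_n^J,\qquad\text{where }\ \Pi:=\prod_{\lambda\in\mathcal S}(1+\Lambda_\lambda).$$
*The same holds with any other exponent in place of $10$.*

*Proof.* It suffices to take $H=\infty$. Rescale space by $\lambda$ and time by $\lambda^2$, so that the radial drift is bounded on $[1,\infty)$.

Started at $1+2y$, with $y$ small, the process leaves $(1+y,1+3y)$ within time $y^3$ with probability at most $Ce^{-c/y}$. Otherwise the integral of $U$ increases by at least $c/y$. Consequently
$$\mathbb E\,p^\lambda_{\tau(\lambda(1+y))}\le Ce^{-c/y}.$$
This proves the first assertion. Since $0\le p^\lambda\le1$, summing over dyadic $y$ bounds all moments of the supremum in $\Lambda_\lambda$. The other factor is bounded by (2.2).

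Finally, $\Lambda_\lambda$ depends only on the radial path between $\tau(3\lambda)$ and $\tau(\lambda)$. These variables are therefore independent, by the strong Markov property. ∎

## 3 Correctors

We now construct a small functional whose derivative records the radial displacement at the time the path reaches the cap. Positive curvature enters through formula (3.3).

### 3.1 A Single Scale

Fix a smooth function $\vartheta$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$, with $\vartheta'>0$ in between. Put $\vartheta_j(r):=\delta_j\vartheta(r/\delta_j)$ and $\psi_j:=-L\vartheta_j$. Then $\psi_j$ is supported in $[2\delta_j,3\delta_j]$, and $|\psi_j^{(i)}|\le C\delta_j^{-1-i}$ for $i\le2$. Define
$$S_j:=\int_0^H\psi_j(r_t)p_t^{\delta_j}dt .$$
Its derivative is $\partial_hS_j=\int_0^Hn_j(s)\langle h_s,e_s\rangle ds$, where
$$n_j(s):=\psi_j'(r_s)p_s^{\delta_j}-\delta_j^{-3}U'(r_s/\delta_j)\int_s^H\psi_j(r_t)p_t^{\delta_j}dt$$
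for $s<\tau(\delta_j)$, and $n_j=0$ afterwards. Define also
$$N_j:=\int_0^Hn_j(s)e_s\,ds,\qquad\bar e_j:=-\int_0^He_s\,dp_s^{\lambda_j}.$$
Thus $N_j$ represents the derivative of $S_j$ along constant $h$. The vector $\bar e_j$ is a differentiable substitute for $e_{\tau(\lambda_j)}$.

We have $U+|U'|\le C(x-1)^{-5}$ and $|U''|\le C(x-1)^{-6}$. Also $y_s\ge y_t$ for $s\le t$. These facts and (2.4) give
$$|S_j|\le\delta_j\Lambda_{\delta_j},\qquad|N_j|\le\int_0^H|n_j|\,ds\le\Lambda_{\delta_j},\qquad|\bar e_j|\le1,\tag{3.1}$$
and, on differentiating once more,
$$|\partial_hN_j|\le C\delta_j^{-1}\Lambda_{\delta_j}Y^*|h|,\qquad|\partial_h\bar e_j|\le C\lambda_j^{-1}\Lambda_{\lambda_j}Y^*|h|.\tag{3.2}$$

The singularities of $U$ and $d\theta$ do not obstruct these differentiations. Every occurrence of $U$, $U'$ or $\alpha$ at a time $s$ is multiplied by a weight $p_t^\lambda$ with $t\ge s$. Multiply that weight by $1-\chi(ny_t)$. The singular functions can then be replaced by smooth ones, and Subsection 1.1 applies. Lemma 2.2, with a larger exponent, shows that the modified functionals and their derivatives converge with all moments as $n\to\infty$.

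**Lemma 3.1.** *Let $H=\infty$. There are constants $\mu,C_0>0$ and numbers $\mu_j\ge\mu$ such that*
$$\mathbb E[N_j\mid\mathcal F_{\tau(\lambda_j)}]=\mu_je_{\tau(\lambda_j)},\qquad\mathbb E[|N_j|^2\mid\mathcal F_{\tau(\lambda_j)}]\le C_0 .$$

*Proof.* By the strong Markov property we may start at $r_0=\lambda_j$ with $e_0=1$. The second assertion follows from (3.1).

Write $p=p^{\delta_j}$ and $A_s:=\exp(-\frac12\int_0^sb^2du)$. Conditioning on the radial path gives
$$\mathbb EN_j=\mathbb E\int_0^\infty n_j(s)A_s\,ds.$$
The function $\vartheta_j$ vanishes wherever $U(\cdot/\delta_j)$ does not. Hence $\vartheta_j(r_t)p_t+\int_0^t\psi_j(r_s)p_sds$ is an $L^2$-bounded martingale, and
$$\mathbb E\Big[\int_s^\infty\psi_j(r_t)p_t\,dt\ \Big|\ \mathcal F_s\Big]=\vartheta_j(r_s)p_s .$$
This vanishes when $U'(r_s/\delta_j)\ne0$. So the second term of $n_j$ contributes nothing to the mean.

For the first term put $v:=\vartheta_j'$. Since $b'=-K-b^2$, we have
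$$\psi_j'=-\big(Lv-\tfrac12b^2v\big)+\tfrac12Kv.$$
The process $v(r_s)p_sA_s$ starts and ends at zero, and its drift is $(Lv-\frac12b^2v)(r_s)p_sA_s$. Therefore
$$\mu_j:=\mathbb EN_j=\frac12\,\mathbb E\int_0^\infty K(r_s)\,\vartheta_j'(r_s)\,p_sA_s\,ds.\tag{3.3}$$

The integrand is nonnegative. By (2.1), with probability at least $c$ the radial process reaches $2.5\delta_j$ before $2\lambda_j$, and then stays in $[2.4\delta_j,2.6\delta_j]$ for time $\delta_j^2$. During this stay, $p=1$ and $K\vartheta_j'\ge c\delta_j^{-2}$. Furthermore, (2.2) gives
$$\mathbb E\int_0^{\tau(\delta_j)}b^2(r_s)\mathbf 1_{\{r_s\le2\lambda_j\}}ds\le C.$$
Thus $A\ge c$ during the stay, on an event whose probability is still bounded below. Hence $\mu_j\ge\mu>0$. ∎

### 3.2 Iteration

We may assume $C_0\ge\mu$. Put $\nu:=\mu/C_0\le1$ and define
$$R_0:=1,\qquad R_j:=R_{j-1}-\nu\langle R_{j-1},\bar e_j\rangle N_j,\qquad\Phi:=\nu\sum_{j=1}^J\langle R_{j-1},\bar e_j\rangle S_j .$$
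The vector $R_j$ is the part of the desired derivative still missing after $j$ scales.

**Lemma 3.2.** *There is a constant $\gamma\in(0,1]$ such that $\mathbb E|R_J|^2\le e^{-2\gamma J}$ when $H=\infty$.*

*Proof.* Write $R=R_{j-1}$ and $\hat e=e_{\tau(\lambda_j)}$. For $j\ge2$, $R$ is determined by time $\tau(\delta_{j-1})$. The vector $\bar e_j$ is determined by time $\tau(\lambda_j)$. Expanding the square and using Lemma 3.1 gives
$$\mathbb E[|R_j|^2\mid\mathcal F_{\tau(\lambda_j)}]\le|R|^2-\nu\mu\langle R,\hat e\rangle^2+C|R|^2|\bar e_j-\hat e|.\tag{3.4}$$
For $j=1$ we have $R=\hat e=\bar e_1=1$, so this is already a contraction. Suppose $j\ge2$.

The vector $\bar e_j$ is an average of $e_s$ over $[\tau(2\lambda_j),\tau(\lambda_j)]$. Starting from $2\lambda_j$, the radial process leaves $(\lambda_j,\lambda_j/\sqrt\rho)$ at the upper end with probability at most $C\sqrt\rho$. In this interval $b\le C\rho/\lambda_j$, and the mean exit time is at most $C\lambda_j^2/\rho$. The quadratic variation of $\alpha$ up to the exit therefore has mean at most $C\rho$. By Doob's inequality,
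$$\mathbb E\big[|\bar e_j-\hat e|\ \big|\ \mathcal F_{\tau(\delta_{j-1})}\big]\le C\sqrt\rho .$$

Next let $V$ be the integral of $b^2(r_s)$ from $\tau(\delta_{j-1})$ to $\tau(\lambda_j)$. Since $b\ge c/\delta_{j-1}$ on $[\delta_{j-1}/2,2\delta_{j-1}]$, we have $V\ge c$ with probability at least $c$. Given the radial path, the increment of $\alpha$ over this period is Gaussian with variance $V$. Hence
$$\mathbb E\big[\langle R,\hat e\rangle^2\mid\mathcal F_{\tau(\delta_{j-1})}\big]\ge\tfrac12\big(1-\mathbb Ee^{-2V}\big)|R|^2\ge c|R|^2 .$$
Substituting into (3.4) gives $\mathbb E|R_j|^2\le(1-c+C\sqrt\rho)\,\mathbb E|R_{j-1}|^2$, and the lemma follows. ∎

### 3.3 Localization

From now on, set
$$\sigma:=e^{-\gamma J/25},\qquad\eta:=\sigma^5,\qquad w:=e^{-\sqrt J},\qquad H:=2\sigma .$$
Thus $\rho$ is eventually smaller than every power of $\sigma$, and $\sigma$ is eventually smaller than every power of $w$. For a path on $[0,2\sigma]$, put $\zeta:=\tau(2\rho)$ and
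$$I:=\chi\Big(\rho^{-1}\min_{[0,\sigma]}r\Big)\,\chi\Big(2w^{-1}\max_{[0,2\sigma]}r\Big),\qquad\Psi:=I\Phi .$$
We have $|\partial_hI|\le C\rho^{-1}|h|$. Both $I$ and $\partial_hI$ vanish outside the event
$$\mathcal G:=\{\zeta\le\sigma,\ \textstyle\max_{[0,2\sigma]}r\le w\}.$$

**Proposition 3.3.** *Fix $2\le q<\infty$. For large $J$ there is a rotation invariant functional $\Theta\ge0$ of the path on $[0,2\sigma]$, vanishing outside $\mathcal G$, such that for $r_0\in[\eta,2\eta]$*
$$|\Psi|\le\rho\,\Theta,\qquad\big|\partial_h\Psi-I\langle h_\zeta,e_0\rangle\big|\le\Theta|h|,\qquad\mathbb E\Theta^2\le C\eta^{10}.$$

*Proof.* By (3.1), $|R_j|\le\prod_{i\le j}(1+\Lambda_{\delta_i})$. In particular $|\Phi|\le2\rho^2\Pi$. Differentiating the recursion gives
$$|\partial_hR_j|\le(1+\Lambda_{\delta_j})|\partial_hR_{j-1}|+|R_{j-1}|\big(\Lambda_{\delta_j}|\partial_h\bar e_j|+|\partial_hN_j|\big).$$
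By (3.2) it follows that $|\partial_hR_j|\le C\delta_j^{-1}\Pi Y^*|h|$. Since $\delta_j/\lambda_j=\rho$ and $\delta_j/\delta_{j-1}=\rho^2$, we obtain
$$\sum_j|S_j|\,\big|\partial_h\langle R_{j-1},\bar e_j\rangle\big|\le CJ\rho\,\Pi^2Y^*|h| .$$

The remaining part of $\partial_h\Phi$ is
$$\nu\sum_j\langle R_{j-1},\bar e_j\rangle\int_0^Hn_j(s)\langle h_s,e_s\rangle ds.$$
On $\mathcal G$, every $n_j$ is supported in $[\zeta,\zeta+\Delta]$, where $\Delta:=(\tau(\delta_J)\wedge H)-\zeta$. Replacing $h_s$ by $h_\zeta$ therefore changes this expression by at most $J\Pi\Delta^{1/q}|h|$. After the replacement, the sum telescopes to $\langle h_\zeta,R_0-R_J\rangle$. Since $R_0=e_0$, the first two assertions hold with
$$\Theta:=\mathbf 1_{\mathcal G}\big(|R_J|+J\Pi\Delta^{1/q}+CJ\rho\,\Pi^2Y^*\big).$$
The last term also absorbs $\Phi\,\partial_hI$.

On $\{\tau(\delta_J)\le H\}$, the vector $R_J$ agrees with its version for the infinite horizon. That version has second moment at most $e^{-2\gamma J}=\eta^{10}$. By (2.3), the rest of $\mathcal G$ has probability at most $C\rho/\sqrt\sigma$, and there $|R_J|\le\Pi$. Also $\mathbb P(\mathcal G\cap\{\Delta>\rho\})\le C\sqrt\rho$.

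By Hölder's inequality, all the other contributions to $\mathbb E\Theta^2$ are therefore at most $C^J\rho^{1/(2q)}$. This is smaller than $\eta^{10}$ for large $J$. ∎

## 4 Local Time

We now place the cap inside another surface and use the corrector to remove the gradient of a mollified local time. Constants in this section may also depend on $q$ and $T$, but not on the surrounding surface.

Suppose that $M$ is a complete surface, with curvature bounded below, containing an isometric copy of $\{r\le2\}\subset\Sigma_J$. Extend $r$ to $M$ by the value $2$. Suppose $r(o)\ge1$, and put $\tau:=\tau(w)$.

**Proposition 4.1.** *Let $q\ge2$ be an integer and let $T>0$. If $J\ge J_0(q,T)$ and*
$$\mathbb P\{\tau\le T/4\}\ge e^{-1/w},\tag{4.1}$$
*then $\operatorname{gap}_q(M,o,T)\le C\sigma^{1/q}w^{-2}$. This bound tends to zero as $J\to\infty$.*

The proof uses three lemmas. First observe that there is $T'\in[T/4,T/2]$ such that
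$$P_*:=\mathbb P\{\tau\le T'\}\le2\,\mathbb P\{\tau\le T'-w^2\}.\tag{4.2}$$
Otherwise the probability in (4.1) would double $\lfloor T/(4w^2)\rfloor$ times and exceed one.

Extend $\partial_r$ to a measurable unit vector field on $M$, and let $\beta$ be its Itô integral along $X$. Then $\beta$ is a real Brownian motion, and $dr=d\beta$ while $r\in[\rho,2)$.

### 4.1 Forward and Backward Segments

For $t\in[2\sigma,T']$, let $X^{t,\pm}$ be the segment $(X_{t\pm s})_{0\le s\le2\sigma}$. We write $I_t^\pm,\Psi_t^\pm,\Theta_t^\pm$ for the corresponding functionals, and $\zeta_t^\pm:=t\pm\zeta(X^{t,\pm})$. Integrals in $t$ without limits run over $[2\sigma,T']$.

**Lemma 4.2.** *Suppose that $\Xi\ge0$ is a rotation invariant functional of a segment, vanishing unless $r_0\in[\eta,2\eta]$ and $\max r\le w$. Then, for either sign,*
$$\mathbb E\int\Xi(X^{t,\pm})\,dt\le CP_*\,\eta\,\sup_x\mathbb E_x\Xi,$$
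*where the expectations on the right refer to $\Sigma_J$.*

*Proof.* Start the radial process at $r_0\in[w,1]$ and kill it at $2$. Its occupation density at $z\le1$ is
$$2f(z)\int_{r_0\vee z}^2\frac{dr}{f}\le\frac{4f(z)}{a}.$$
The expected number of passages from $1$ to $2$ before time $T$ is bounded. Indeed, each lasts at least as long as the exit of a real Brownian motion from $(-\frac12,\frac12)$. So, for $v\ge0$ supported in $[0,w]$ and any $x$ with $r(x)=w$,
$$\mathbb E_x\int_0^Tv(r_s)ds\le\frac Ca\int_0^wvf\,dr.\tag{4.3}$$
By the strong Markov property at $\tau$, the quantity $\mathbb E\int_0^{T'}v(r_s)ds$ satisfies the same bound multiplied by $P_*$.

For the forward segment, apply this with $v(r(x))=\mathbb E_x\Xi$.

For the backward segment, condition at time $t-2\sigma$ and take $v(r(y))=\mathbb E_y\Xi(X_{2\sigma-\cdot})$. Only paths inside the cap contribute, so $v$ can be computed on $\Sigma_J$. By reversibility,
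$$2\pi\int_0^wvf\,dr=\int_{\Sigma_J}\mathbb E_x\Xi\ d\mathrm{vol}(x)\le2\pi a\eta\sup_x\mathbb E_x\Xi .\qquad∎$$

### 4.2 Corrected Local Time

Choose a smooth $g\ge0$ supported in $[\eta,2\eta]$, with $\int g\,dr=1$ and $|g^{(i)}|\le C\eta^{-1-i}$ for $i\le2$. Define
$$G_0:=\int g(r_t)\,dt,\qquad G:=G_0-\int g'(r_t)\big(\Psi_t^++(1-I_t^+)\Psi_t^-\big)dt .$$
The functional $G_0$ is an average of the local times on the hypersurfaces $\{r=z\}$, $z\in[\eta,2\eta]$, in the sense of [12, Section 2]. The correction uses the next visit to the cap if it occurs soon, and the previous visit otherwise.

The approximation described after (3.2), together with Lemma 4.2, shows that $G\in\mathbb D$.

**Lemma 4.3.** *We have $\mathbb E|G-G_0|^2\le CP_*\eta^5$ and $\mathbb E\|DG\|_q^2\le CP_*\sigma^{1/q}$.*

*Proof.* Put $k:=\eta^{-2}\mathbf 1_{[\eta,2\eta]}$ and
$$\mathcal R:=\eta^{-1}\int k(r_t)(\Theta_t^++\Theta_t^-)\,dt.$$
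The Cauchy–Schwarz inequality, Lemma 4.2 and Proposition 3.3 give $\mathbb E\mathcal R^2\le CP_*\eta^5$. Since $|G-G_0|\le C\mathcal R$, the first assertion follows.

Let $\|\dot h\|_{q'}\le1$ and write $e_t=/\!/_t^{-1}\partial_r$. By Proposition 3.3, $\partial_hG$ differs by at most $C\mathcal R$ from
$$\int g'(r_t)\Big\langle I_t^+(h_t-h_{\zeta_t^+})+(1-I_t^+)I_t^-(h_t-h_{\zeta_t^-})+(1-I_t^+)(1-I_t^-)h_t,\ e_t\Big\rangle dt .$$
This error includes the terms in which $g'$ or $I_t^+$ is differentiated. Consequently
$$\|DG\|_q\le C\big(\mathcal R+\|V^+\|_q+\|V^-\|_q+Z\big),\tag{4.4}$$
where
$$V_u^\pm:=\int k(r_t)I_t^\pm\mathbf 1_{\{u\text{ lies between }t\text{ and }\zeta_t^\pm\}}dt,\qquad Z:=\int k(r_t)(1-I_t^+)(1-I_t^-)\,dt .$$

*The terms $V^\pm$.* Expand $(V_u^+)^q$ and single out the earliest of the $q$ times. For $V^-$, single out the latest. This gives
$$\|V^\pm\|_q^q\le q\int\Xi(X^{t,\pm})\,dt,\qquad\Xi:=k(r_0)\,I\int_0^{\zeta\wedge\sigma}\Big(\int_0^uk(r_s)ds\Big)^{q-1}du .$$
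On $\Sigma_J$ the radial process is a real Brownian motion until $\zeta$. For $r(x)\in[\eta,2\eta]$ we therefore have
$$\mathbb E_x\int_0^\zeta k(r_s)ds\le C,\qquad\mathbb E_x[\zeta\wedge\sigma]\le C\eta\sqrt\sigma .$$
Bound $I$ by one, order the $q-1$ times in $\Xi$, and apply the Markov property at each, beginning with the last. This gives $\mathbb E_x\Xi\le C\eta^{-1}\sqrt\sigma$. By Lemma 4.2, $\mathbb E\|V^\pm\|_q^q\le CP_*\sqrt\sigma$. Since $V^\pm=0$ unless $\tau\le T'$, Hölder's inequality gives
$$\mathbb E\|V^\pm\|_q^2\le CP_*\sigma^{1/q}.\tag{4.5}$$

*The term $Z$.* Let $\mathcal B$ be the event that, for some $t\in[2\sigma,T']$ with $r_t\le2\eta$, the process $r$ exceeds $w/2$ somewhere on $[t-2\sigma,t+2\sigma]$. On this event $\tau\le T'$. Moreover, between times $\tau$ and $T$, the Brownian motion $\beta$ moves by $w/4$ within a period of length $2\sigma$. Hence
$$\mathbb P(\mathcal B)\le CP_*\sigma^{-1}e^{-cw^2/\sigma}.$$
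As $Z\le T\eta^{-2}$, we obtain $\mathbb E[Z^2\mathbf 1_{\mathcal B}]\le CP_*\sigma$.

For a segment, let
$$\mathcal A:=\{\textstyle\min_{[0,\sigma]}r>\rho,\ \max_{[0,2\sigma]}r\le w/2\}.$$
Outside $\mathcal B$ we have $Z\le Z':=\int k(r_t)\mathbf 1_{\mathcal A_t^-}\mathbf 1_{\mathcal A_t^+}dt$. Divide time into intervals of length at most $\sigma$ and apply the Cauchy–Schwarz inequality. This gives
$$Z'^2\le\frac C\sigma\int k(r_t)\mathbf 1_{\mathcal A_t^-}\mathbf 1_{\mathcal A_t^+}\int_t^{t+\sigma}k(r_s)\,ds\,dt .$$
For $r(x)\in[\eta,2\eta]$, the reflection principle gives $\mathbb P_x(\mathcal A)\le C\eta/\sqrt\sigma$. Together with (2.2), this yields
$$\mathbb E_x\Big[\mathbf 1_{\mathcal A}\int_0^\sigma k(r_s)ds\Big]\le C(\eta/\sqrt\sigma)^{1/2}.$$
Use the Markov property at $t$, and then Lemma 4.2 for the backward segment. We obtain
$$\mathbb EZ'^2\le\frac C\sigma\Big(\frac\eta{\sqrt\sigma}\Big)^{1/2}P_*\,\eta\cdot\eta^{-2}\cdot\frac\eta{\sqrt\sigma}=CP_*\sigma^{3/4}.$$
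Combining these estimates with (4.4) and (4.5) proves the lemma. ∎

**Lemma 4.4.** *We have $\mathbb P\{G=0\}\ge c$ and $\mathbb P\{G\ge2w\}\ge cP_*$.*

*Proof.* With probability at least $c$, the radial process remains in $(\frac12,\frac32)$ for time $T$ after first reaching $1$. Thus $\mathbb P\{\tau>T\}\ge c$, and on this event $G=0$.

Now condition on $\mathcal F_\tau$, on the event $\{\tau\le T'-w^2\}$, and restart time and $\beta$ at $\tau$. Let $t_*$ be the hitting time of $-3w$ by $\beta$. With probability at least $c$, all of the following hold:

- $t_*\le w^2$;
- $\beta>-w/2$ on $[0,w^2/2]$;
- $r<1$ on $[0,w^2]$.

Indeed, the first two have a fixed positive probability by scaling, and the probability of the third tends to one.

Let $\Gamma''=2g$, with $\Gamma=0$ on $[0,\eta]$. Then $0\le\Gamma(r)\le2r$ and $\Gamma'=2$ for $r\ge2\eta$. On the above event, Itô's formula gives
$$\int_0^{t_*}g(r_s)ds=\Gamma(r_{t_*})-\Gamma(w)-\int_0^{t_*}\Gamma'(r_s)d\beta_s\ \ge\ 4w+\int_0^{t_*}(2-\Gamma'(r_s))\,d\beta_s .$$
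By (4.3), the quadratic variation of the last martingale on $[0,w^2]$ has mean at most $C\eta=o(w^2)$. So the left-hand side exceeds $3w$ with conditional probability at least $c$.

None of this integral accrues before time $w^2/2>2\sigma$, so all of it is counted in $G_0$. By (4.2), $\mathbb P\{G_0\ge3w\}\ge cP_*$. Finally, Lemma 4.3 gives $\mathbb P\{|G-G_0|>w\}\le CP_*\eta^5w^{-2}=o(P_*)$. ∎

*Proof of Proposition 4.1.* Take $F:=1-\chi(G/w)$. By Lemma 4.4,
$$\operatorname{Var}F\ge\mathbb P\{F=0\}\,\mathbb P\{F=1\}\ge cP_*.$$
By Lemma 4.3, $\mathbb E\|DF\|_q^2\le CP_*\sigma^{1/q}w^{-2}$. Dividing gives the result. ∎

## 5 Absence of a Spectral Gap

Condition (4.1) allows the cap to be very far from the starting point. This leaves room to attach it to a plane using very little negative curvature.

### 5.1 A Complete Plane

**Theorem 5.1.** *There is a smooth complete metric on $M=\mathbb R^2$ such that*
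$$\operatorname{gap}_q(M,o,T)=0\qquad\text{for all }q<\infty,\ o\in M\text{ and }T>0,$$
*and whose curvature satisfies*
$$K\ge-\min\Big\{1,\ C\,\frac{\log^{12}(2+d)}{(1+d)^2}\Big\},$$
*where $d$ is the distance from the origin.*

*Proof.* Given $J$, put $\kappa:=w^{1/3}$. For $\ell\ge3$, continue $f$ beyond $r=2$, where $f=a$ and $f'=0$, by solving
$$f''=\kappa^2\big(1-\chi(r-1)\big)\big(1-\chi(\ell-r)\big)f .$$
The final slope $f'(\ell)$ is continuous in $\ell$ and vanishes for $\ell=3$. It is at most $a\kappa\sinh(\kappa\ell)$, and for $\ell\ge5$ it is at least $a\kappa\sinh(\kappa(\ell-5))$. Since $e^{-3J^3}\le a\le\rho$, we can choose $\ell$ so that
$$f'(\ell)=1,\qquad\kappa^{-1}\le\ell\le CJ^3\kappa^{-1}.\tag{5.1}$$
The disc $\{r\le\ell\}$ has curvature at least $-\kappa^2$. Near its boundary it is a Euclidean annulus of outer radius $f(\ell)\le2\ell$. It can therefore be substituted smoothly for a Euclidean disc of that radius.

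Choose large integers $J_n$ whose corresponding lengths satisfy $\ell_{n+1}\ge10\ell_n$. In the Euclidean plane, make these substitutions about the points $(10\ell_n,0)$. The discs are disjoint. The resulting plane $M$ is complete, because successive discs are separated by unchanged annuli whose widths tend to infinity.

On the $n$-th disc we have $c\ell_n\le d\le C\ell_n$. By (5.1), $\kappa^2\le CJ^6\ell^{-2}$ and $\sqrt J\le3\log\ell$. This proves the curvature bound.

Fix $o$ and $T$. The Cheeger–Yau comparison theorem [3] states that, when $K\ge-1$, the heat kernel is at least that of the hyperbolic plane at the same distance. At time $T/4$ it is therefore at least $c\exp(-Cd(o,\cdot)^2)$. The set $\{w/2\le r\le w\}$ in the $n$-th disc has area $\pi aw$. Hence, for large $n$ and $J=J_n$,
$$\mathbb P\{\tau\le T/4\}\ge c\,aw\,e^{-C\ell^2}\ge\exp\big(-CJ^6w^{-2/3}\big)\ge e^{-1/w}.$$
Proposition 4.1 applies. Letting $n\to\infty$ gives $\operatorname{gap}_q=0$ for every integer $q\ge2$. Hölder's inequality gives the remaining finite values of $q$. ∎

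Taking $q=2$, neither the Poincaré inequality nor the logarithmic Sobolev inequality holds for the Ornstein–Uhlenbeck form over this surface. Functions of the first factor show that $\operatorname{gap}_q$ also vanishes over $M\times\mathbb R^{m-2}$. Thus there are such examples in every dimension $m\ge2$.

### 5.2 Positively Curved Spheres

Each compact manifold has a spectral gap on path space, by [7]. The next theorem shows that there is no analogue of Lichnerowicz's estimate for it.

**Theorem 5.2.** *For every $m\ge2$ and $\varepsilon>0$ there are a smooth closed convex hypersurface $M\subset\mathbb R^{m+1}$, with sectional curvature at least one, and a point $o\in M$ such that*
$$\operatorname{gap}_2(M,o,T)<\varepsilon\qquad\text{for all }T\ge\varepsilon.$$

*Proof.* Let $S$ be the double of $\{r\le2\}\subset\Sigma_J$. Since $f''\le0$ and $\sqrt{1-f'^2}$ is smooth, $S$ is a smooth convex surface of revolution in $\mathbb R^3$. Take $o$ on its equator and $T=1$. The probability in (4.1) is then bounded below independently of $J$. By Proposition 4.1, we may fix $J$ so that $\operatorname{gap}_2(S,o,1)<\varepsilon$. After multiplying by slowly varying cutoffs, we obtain a compactly supported cylindrical function over $S\times\mathbb R^{m-2}$ whose Rayleigh quotient is less than $\varepsilon$.

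Write $S=\{P=1\}$, where $P\ge0$ is smooth and convex and $P(0)=0$. The hypersurfaces
$$\{(x,y)\in\mathbb R^3\times\mathbb R^{m-2}:P(x)+s(|x|^2+|y|^2)=1\},\qquad s>0,$$
are compact and have positive definite second fundamental form. As $s\downarrow0$ they converge smoothly on compact sets to $S\times\mathbb R^{m-2}$.

By stability of stochastic differential equations, Brownian motion and its parallel translation converge up to the exit from any compact set. The probability of leaving a large compact set before time one is small. The Rayleigh quotient of our fixed function therefore converges, and it is less than $\varepsilon$ for some $s>0$.

Multiply the metric of this hypersurface by a constant $t_0\le\varepsilon$, small enough to make the sectional curvature at least one. The quantity $\operatorname{gap}_2$ is unchanged when the metric and the time horizon are both multiplied by $t_0$. It is also nonincreasing in the horizon. The theorem follows. ∎

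### 5.3 Further Questions

The proof of Theorem 1.1 uses the fact that damped parallel translation on a surface is a scalar multiple of parallel translation. We have not decided whether the inequality for $q=\infty$ holds in higher dimensions. Our examples also collapse, and it remains to be seen whether a lower bound on the volumes of unit balls restores the spectral gap. Finally, we do not know whether the gap can vanish on a single complete manifold of nonnegative Ricci curvature.

## References

[1] S. Aida and K. D. Elworthy, Differential calculus on path and loop spaces I. Logarithmic Sobolev inequalities on path spaces, *C. R. Acad. Sci. Paris* 321 (1995), 97–102.

[2] M. Capitaine, E. P. Hsu and M. Ledoux, Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces, *Electron. Comm. Probab.* 2 (1997), 71–81.

[3] J. Cheeger and S.-T. Yau, A lower bound for the heat kernel, *Comm. Pure Appl. Math.* 34 (1981), 465–480.

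[4] X. Chen and B. Wu, Functional inequality on path space over a non-compact Riemannian manifold, *J. Funct. Anal.* 266 (2014); arXiv:1307.4482.

[5] L.-J. Cheng and A. Thalmaier, Spectral gap on Riemannian path space over static and evolving manifolds, *J. Funct. Anal.* 274 (2018); arXiv:1611.02165.

[6] A. Eberle, Absence of spectral gaps on a class of loop spaces, *J. Math. Pures Appl.* 81 (2002), 915–955.

[7] S. Fang, Inégalité du type de Poincaré sur l'espace des chemins riemanniens, *C. R. Acad. Sci. Paris* 318 (1994), 257–260.

[8] S. Fang, F.-Y. Wang and B. Wu, Transportation-cost inequality on path spaces with uniform distance, *Stochastic Process. Appl.* 118 (2008), 2181–2197.

[9] S. Fang and B. Wu, Remarks on spectral gaps on the Riemannian path space, *Electron. Commun. Probab.* 22 (2017); arXiv:1508.07657.

[10] E. P. Hsu, Logarithmic Sobolev inequalities on path spaces over Riemannian manifolds, *Comm. Math. Phys.* 189 (1997), 9–16.

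[11] A. Naber, Characterizations of bounded Ricci curvature on smooth and nonsmooth spaces, arXiv:1306.6512.

[12] J. Thompson, Brownian motion and the distance to a submanifold, arXiv:1505.07445.

[13] F.-Y. Wang, Weak Poincaré inequalities on path spaces, *Int. Math. Res. Not.* (2004).
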